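\documentclass[aps,onecolumn,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\SG}{\Delta_{\mathrm{SG}}}
\newcommand{\RMS}{\Delta_{\mathrm{rms}}}
\newcommand{\osc}{\omega_{\mathrm{osc}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact spectral gap of a cavity QED simulator of fermionic superfluidity
with standing-wave couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the spectral gap of three-level atoms that emulate rf spectroscopy
of a superfluid inside a standing-wave cavity. The existing analytic theory of
this simulator assumes identical atom-light couplings. Keeping the full spread
of couplings in the coherent mean-field dynamics, we prove relaxation to a
steady state and obtain its rf spectrum exactly, for drive angles up to $\pi$.
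The spectral gap follows from one equation involving a Bessel function, and it
has a kink at the first zero of $J_0$. We then show that oscillations at strong
Zeeman coupling measure the root-mean-square frequency of this spectrum, which
is strictly smaller than the shift inferred from the ground state population.
Finally, for small drive angles we find a sharp Zeeman threshold between damped
and undamped oscillations of the pairing gap.
\end{abstract}

\maketitle

Atoms that exchange photons through a detuned cavity realize an all-to-all spin
interaction \cite{Norcia}, which Anderson's pseudospins \cite{Anderson} turn
into the pairing term of BCS theory. This correspondence has made the dynamical
phases of a quenched superconductor accessible in cavity QED
\cite{LewisSwan,Young24}. A third internal level adds a way to break pairs, as in
rf spectroscopy of Fermi gases \cite{Torma}.

Young \emph{et al.}\ \cite{Young25} used such a level to separate the spectral gap
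$\SG$ from the pairing gap. They coupled a bright excited state to a dark one with
a Zeeman splitting $\delta$ and recorded oscillations of the pairing gap. For
identical atom-light couplings they derived
\begin{equation}\label{eq:old}
\osc=\sqrt{\SG^2+\delta^2},\qquad \SG=\chi N_g ,
\end{equation}
where $\chi$ is the exchange strength and $N_g$ the ground state population.
Their atoms, however, sample a standing wave from node to antinode. For that
case they left the analytic calculation of $\SG$ open. They fitted
Eq.~\eqref{eq:old} to data and simulations and proposed a coupling-weighted
population $N_g'$ as a substitute for $N_g$, which they found to overestimate the
simulated gap. A more recent experiment removes the inhomogeneity by letting the
atoms fall through the standing wave \cite{Maruko}.

Here we solve the standing-wave problem, building on several known ideas. The
two-level exchange model with unequal couplings is integrable \cite{Bentsen} and
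is closely related to the $p+ip$ pairing model \cite{Foster}. For pairing
quenches, isolated roots of a Lax vector are used to identify the steady state
\cite{YTA,Foster,YDGF}, and the conserved Lax norm then gives occupations and rf
spectra \cite{Dzero,YDGF,Liao}. We carry out this program for the state prepared
in the cavity, and we prove the relaxation, with a rate, by the steepest descent
method of Deift and Zhou \cite{DZ}. We then go beyond linear response in
$\delta$, where the two-level solution no longer describes the dynamics.

Each atom has a ground state $|g\rangle$, a bright state $|b\rangle$ and a dark
state $|d\rangle$. As in the analytic treatment of Ref.~\cite{Young25}, we omit
light-shift disorder and dissipation. We retain the couplings
$\eta_j=\cos\varphi_j$, with $\varphi_j$ uniformly distributed:
\begin{equation}
\hat H/\hbar=2\chi\hat J^+\hat J^-
+\frac{\delta}{2}\sum_{j=1}^N\big(|b\rangle\langle d|_j+|d\rangle\langle b|_j\big),
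\qquad \hat J^-=\sum_{j=1}^N\eta_j|g\rangle\langle b|_j .
\end{equation}
Here $\chi>0$ is the rms interaction strength, the sign is that of a red-detuned
cavity, and frequencies are measured in units of $\chi N$. All our results
concern the large-$N$ mean-field equations for the amplitudes of an atom with
coupling $\eta$,
\begin{equation}\label{eq:mf}
i\dot g=\eta\Delta^*b,\qquad
i\dot b=\eta\Delta g+\tfrac{\delta}{2}d,\qquad
i\dot d=\tfrac{\delta}{2}b,\qquad
\Delta=2\av{\eta g^*b},
\end{equation}
where $\av{f}=\pi^{-1}\int_0^\pi f(\cos\varphi)\,d\varphi$. The field $\Delta$ is
the pairing gap at an antinode. A pulse with drive angle $\theta$ prepares
$(g,b,d)=(\cos\frac{\theta\eta}{2},\sin\frac{\theta\eta}{2},0)$. We write
\begin{equation}
D=\Delta(0)=J_1(\theta),\qquad n(t)=2\av{\eta^2|g|^2}=\chi N_g'(t),
\end{equation}
where $J_l$ are Bessel functions. Throughout, $0<\theta\le\pi$ and
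$\theta\ne\theta_c$, where $\theta_c\approx0.765\pi$ is the first zero of $J_0$.
Proofs are given in the Supplementary Information.

We first consider a weak probe. The rf spectrum $I(\omega)$ is defined by the
evolution at $\delta=0$ through
\begin{equation}\label{eq:Idef}
\lim_{T\to\infty}\av{b^*(T)\,b(T+t)}=\int I(\omega)e^{-i\omega t}d\omega .
\end{equation}
It can be read from the light leaving the cavity. If the Zeeman coupling is
switched on after a hold time $T$, then
\begin{equation}\label{eq:R}
|\Delta(T+t)|^2=D^2-\delta^2R_T(t)+O(\delta^4),\qquad
R_\infty(t)=\int I(\omega)\frac{1-\cos\omega t}{\omega}\,d\omega .
\end{equation}
To state the spectrum, define
\begin{equation}\label{eq:AB}
A(\eta)=1-\int_0^\theta\!\cos(s\eta)J_1(s)\,ds,\qquad
B(\eta)=\int_0^\theta\!\sin(s\eta)J_1(s)\,ds,\qquad
p(\eta)=\frac{\eta}{\sqrt{1-\eta^2}} .
\end{equation}

\textbf{Result 1.} \emph{The equation
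\begin{equation}\label{eq:gap}
\int_0^\theta e^{ys}J_1(s)\,ds=1-\frac{|y|}{\sqrt{1+y^2}}
\end{equation}
has exactly one real solution $y$, whose sign is that of $J_0(\theta)$. At
$\delta=0$, $|\Delta(t)|=D$ and
\begin{equation}\label{eq:relax}
n(t)=n_\infty+O(t^{-3/2}),\qquad n_\infty=\tfrac12+Dy .
\end{equation}
The rf spectrum is the distribution of the frequencies
$\omega_\pm=D\big(y\pm\sqrt{\eta^2+y^2}\big)$ with weights $W_\pm$. That is,
$\int fI\,d\omega=\sum_\pm\av{W_\pm f(\omega_\pm)}$, where
\begin{equation}\label{eq:W}
W_\pm=\frac{1\pm\nu}{4}\Big(1\mp\frac{y}{\sqrt{\eta^2+y^2}}\Big),\qquad
\nu=\re\sqrt{(1-iA/p)^2-(B/p)^2}.
\end{equation}
Here $\nu$ is even in $\eta$, and the root is continuous on $(0,1]$ with value $1$
at $\eta=1$. The function $I$ is continuous except for a single
inverse-square-root peak, located at the spectral gap
\begin{equation}\label{eq:SG}
\boxed{\;\SG=\chi N\,J_1(\theta)\big(y+\sqrt{1+y^2}\big).\;}
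\end{equation}
The weak-probe signal rings at this frequency:
\begin{equation}\label{eq:ring}
\dot R_\infty(t)=W_+(1)\Big(\frac{2\sqrt{1+y^2}}{\pi Dt}\Big)^{1/2}
\sin\Big(\SG t-\frac\pi4\Big)+O(t^{-3/2}).
\end{equation}}

Equation~\eqref{eq:relax} gives the plateau of $N_g'$ that was noticed in the
simulations of Ref.~\cite{Young25}. Equation~\eqref{eq:ring} shows that unequal
couplings alone damp the weak-probe oscillations. The gap itself has the form
$\sqrt{\mu^2+D^2}-\mu$ familiar from Fermi gases, with $\mu=-Dy$.

At $\theta_c$ the parameter $y$ changes sign, and the spectral gap drops below
the pairing gap. For identical couplings the corresponding crossing is smooth. In
a standing wave it is singular:
\begin{equation}\label{eq:kink}
y\simeq\frac{J_0(\theta)}{c_0+1}\quad(\theta\to\theta_c^-),\qquad
y\simeq\frac{J_0(\theta)}{c_0-1}\quad(\theta\to\theta_c^+),\qquad
c_0=\int_0^{\theta_c}sJ_1(s)\,ds\approx1.47 .
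\end{equation}
Both $\SG$ and $n_\infty$ therefore have a kink. It comes from atoms at the nodes,
whose quasiparticle gap $D|y|$ closes at $\theta_c$. This is the counterpart of
the transition at vanishing chemical potential in quenched $p+ip$ superfluids
\cite{Foster}.

We next ask what a fit to Eq.~\eqref{eq:old} measures at strong Zeeman coupling.
From now on $\delta$ is present from $t=0$, as in the experiment. Let $t_l$ be a
time at which $|\Delta|$ is smallest in the interval
$[2\pi l/\delta,2\pi(l+1)/\delta]$. For a record of length $T$, define
$\osc=2\pi l/(t_l-t_0)$ with $l=\lfloor\delta T/2\pi\rfloor$.

\textbf{Result 2.} \emph{The strong-coupling frequency shift measures the second
moment of the rf spectrum:
\begin{equation}\label{eq:rms}
\RMS^2\equiv\lim_{T\to\infty}\lim_{\delta\to\infty}\big(\osc^2-\delta^2\big)
=\frac{\int\omega^2I\,d\omega}{\int I\,d\omega}
=\frac{J_1(\theta)^2}{1-J_0(\theta)}\Big[\frac12+yJ_1(\theta)\Big].
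\end{equation}
The weighted population is a different ratio of moments,
$n_\infty=\int\omega^2I\,d\omega\big/\int\omega I\,d\omega$, and
$\RMS<n_\infty$.}

The single gap of Eq.~\eqref{eq:old} thus splits into three quantities: a peak
position, an rms frequency and a population shift. For small angles,
$\SG\simeq1-\theta^2/8$, whereas $\RMS\simeq n_\infty\simeq1-3\theta^2/16$.
Table~\ref{tab} shows that the differences are sizable in the experimental range.
At $\theta=\pi/2$, the peak lies about $19\%$ above $\RMS$. The inequality
$\RMS<n_\infty$ establishes, in the limit of Eq.~\eqref{eq:rms}, the overestimate
found numerically in Ref.~\cite{Young25}.

\begin{table}[h]
\caption{Frequencies in units of $\chi N$, evaluated from the series
\eqref{eq:series}. The row $\theta_c$ gives limiting values.}\label{tab}
\begin{tabular}{c|ccccc}
$\theta$ & $y$ & $D$ & $\SG$ & $n_\infty$ & $\RMS$\\ \hline
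$\pi/4$ & $1.08$ & $0.36$ & $0.93$ & $0.89$ & $0.89$\\
$\pi/2$ & $0.30$ & $0.57$ & $0.76$ & $0.67$ & $0.64$\\
$\theta_c$ & $0$ & $0.52$ & $0.52$ & $0.50$ & $0.37$\\
$\pi$ & $-1.10$ & $0.28$ & $0.11$ & $0.19$ & $0.11$
\end{tabular}
\end{table}

The experiment also found that oscillations die out quickly at small $\delta$ and
are long lived at large $\delta$. The theory behind Eq.~\eqref{eq:old} has no
damping at any $\delta$. For small drive angles we can follow the change between
the two behaviors, which takes place at $\delta\sim\theta^2$.

\textbf{Result 3.} \emph{Let $\theta\to0$ at fixed $\kappa=4\delta/\theta^2>0$.
Uniformly for bounded $s=\theta^2t/4$,
\begin{equation}\label{eq:env}
|\Delta(t)|^2=D^2-\frac{\delta^2\theta^2}{8}
\Big\{1-\re\big[e^{i(1-3\theta^2/8)t}\mathcal A(s)\big]+O(\theta^2)\Big\}.
\end{equation}
The envelope $\mathcal A$, given in Eq.~\eqref{eq:A}, depends only on $\kappa$ and
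has $\mathcal A(0)=1$. As $s\to\infty$, $|\mathcal A|$ tends to zero if
$\delta\le\delta_c$ and to a positive constant if $\delta>\delta_c$, where
\begin{equation}\label{eq:dc}
\boxed{\;\delta_c=\tfrac38\,\chi N\,\theta^2 .\;}
\end{equation}}

The Zeeman coupling splits the continuum of single-atom transitions into two
bands. Above $\delta_c$, a collective mode appears in the gap between them, where
it cannot dephase. This is a bound state of the kind known from the Friedrichs
model \cite{Friedrichs}. Extrapolated to $\theta=\pi/2$, Eq.~\eqref{eq:dc} gives
$0.93\,\chi N$, close to the splitting at which Ref.~\cite{Young25} begins to
resolve population oscillations. That angle lies outside the range of our
derivation, so the agreement is only suggestive.

In summary, we have obtained the spectral gap and the full rf line shape for
standing-wave couplings, identified what a strong Zeeman probe measures, and found
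a threshold for undamped oscillations. The peak $\SG$ can be measured by delaying
the Zeeman coupling, and the kink in $n_\infty$ is accessible to the existing
cavity-shift probe. We have not solved the dynamics when both $\theta$ and
$\delta/\chi N$ are of order one. That regime, and the rounding of the
singularities by light shifts and spontaneous emission, remain open.

\clearpage
\setcounter{equation}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\large\bf Supplementary Information\end{center}

\section{Theory model}

\subsection{Conservation laws and the weak-probe signal}

Equations~\eqref{eq:mf} preserve $|g|^2+|b|^2+|d|^2=1$ for each $\eta$, so they
have a unique global solution that is continuous in $\eta\in[-1,1]$. The amplitude
$g$ is even in $\eta$, while $b$ and $d$ are odd. The opposite sign of $\chi$ is
obtained by $(g,b,d)\to(g^*,b^*,-d^*)$. Direct differentiation shows that
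$\av{|g|^2}$ is constant and that
\begin{equation}\label{eq:Ddot}
\dot\Delta=-i\Omega\Delta-i\delta\av{\eta g^*d},\qquad
\frac{d}{dt}\re\av{b^*d}=-\im\big(\Delta^*\av{\eta g^*d}\big),
\end{equation}
where $\Omega=2\av{\eta^2(|g|^2-|b|^2)}$. Since
$\Delta(0)=\av{\eta\sin\theta\eta}=D>0$, we obtain the energy law
\begin{equation}\label{eq:energy}
|\Delta|^2=D^2-2\delta\re\av{b^*d}.
\end{equation}
If $\delta$ is switched on at time $T$, then $g$ and $b$ change by $O(\delta^2)$,
and $d(T+t)=-\frac{i\delta}{2}\int_0^tb(T+s)\,ds+O(\delta^3)$. Hence
$R_T(t)=\im\int_0^t\av{b^*(T+t)b(T+s)}\,ds$, evaluated at $\delta=0$. Together
with Eq.~\eqref{eq:Idef}, this gives Eq.~\eqref{eq:R}.

\subsection{The Lax matrix at zero Zeeman coupling}

At $\delta=0$, Eq.~\eqref{eq:Ddot} gives $\Delta=De^{-i\phi}$ with
$\dot\phi=\Omega=2n-1$. The spinor $\psi=(ge^{-i\phi/2},be^{i\phi/2})^T$ obeys
\begin{equation}
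i\dot\psi=M(\eta,t)\psi,\qquad M(z,t)=\big(n(t)-\tfrac12\big)\sigma_z+zD\sigma_x .
\end{equation}
Let $S=2\psi\psi^\dagger-1$. Parity and the definition of $\Delta$ give
$\av{\eta S}=D\sigma_x$ and $\av{\eta^2S}=(n-\frac12)\sigma_z$. For
$z\notin[-1,1]$ define the Lax matrix $L=\av{\eta S/(z-\eta)}$. Then
\begin{equation}\label{eq:lax}
i\dot L=[M,L]-D[\sigma_x,\av{\eta S}]=[M,L],\qquad
L=z^{-2}M+O(z^{-3})\quad(z\to\infty).
\end{equation}
At $t=0$ we have $L=L^z\sigma_z+L^x\sigma_x$ with $L^z\pm iL^x=F(\pm z)$, where
$F(z)=\av{\eta e^{i\theta\eta}/(z-\eta)}$. This function satisfies
$\overline{F(\bar z)}=F(-z)$, and $F\sim iD/z$ at infinity. Integrating
$\partial_\theta F=izF+J_1(\theta)$ from $\theta=0$ gives
\begin{equation}\label{eq:F}
F(z)=e^{i\theta z}\Big[\frac{z}{\sqrt{z^2-1}}-A(z)-iB(z)\Big],
\qquad \sqrt{z^2-1}\sim z .
\end{equation}
Superscripts $\uparrow$ and $\downarrow$ will denote boundary values on $(-1,1)$
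from above and below. Thus
$F^{\uparrow,\downarrow}=-e^{i\theta\eta}[A+i(B\pm p)]$.

\section{Analytic discussions}

\subsection{Uniqueness of the root}

Put $z=(k+k^{-1})/2$ with $|k|>1$, and $H=\sqrt{z^2-1}\,F$. By Eq.~\eqref{eq:F},
$H$ is analytic in $k$ on $|k|\ge1$, and $H(\infty)=iD\neq0$. On the circle
$k=e^{i\varphi}$,
\begin{equation}
He^{-i\theta\cos\varphi}=h(\varphi)\equiv
\cos\varphi+B(\cos\varphi)\sin\varphi-iA(\cos\varphi)\sin\varphi .
\end{equation}
We show that $h$ never vanishes and has winding number $-1$. Because $J_1>0$ on
$(0,\pi]$, the even function $A$ increases strictly on $[0,1]$ from
$A(0)=J_0(\theta)$, and the odd function $B$ is positive on $(0,1]$.

If $\theta<\theta_c$, then $A>0$. The curve $h$ runs from $1$ to $-1$ through the
lower half-plane and returns through the upper one, as claimed.

If $\theta_c<\theta\le\pi$, the bound $J_1(s)\le\min(s/2,0.6)$ gives
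\begin{equation}
1-A(0.48)\le\frac{0.6}{0.48}-\int_0^{1.2}\Big(0.6-\frac s2\Big)\cos(0.48s)\,ds
\le1.25-0.36\cos0.576<1 .
\end{equation}
So $A$ has one zero $\eta_*=\cos\varphi_*$ in $(0,1]$, and $\eta_*<0.48$. For
$0<\eta\le0.48$, Taylor bounds and $\theta>2.4$ give
\begin{equation}\label{eq:Bbound}
\frac{B(\eta)}{\eta}\ge\int_0^{2.4}\Big(s-\frac{s^3}{24}\Big)
\Big(\frac s2-\frac{s^3}{16}\Big)ds>1.147>\frac1{\sqrt{1-\eta^2}} .
\end{equation}
Hence $B(\eta_*)\sin\varphi_*>\eta_*$. The curve is real exactly at
$\varphi=0,\varphi_*,\pi-\varphi_*,\pi,\pi+\varphi_*,2\pi-\varphi_*$, with signs
$+,+,-,-,+,-$. Between these points it alternates between the half-planes,
starting in the lower one. Its argument changes by $0,\pi,0,-\pi,-\pi,-\pi$, so
the winding number is again $-1$.

By the argument principle, $H$ has exactly one zero in $|k|\ge1$. It is simple and
lies off the circle. The zeros of $F$ are symmetric under $z\to-\bar z$, so this
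zero is $z=iy$ with $y$ real and nonzero. By Eq.~\eqref{eq:F}, $F(iy)=0$ is
Eq.~\eqref{eq:gap}, and $y=0$ solves that equation only if $J_0(\theta)=0$. The
real function $F(iy)$ tends to $-J_0(\theta)$ as $y\to0^\pm$ and behaves as $D/y$
at infinity. Therefore $\sgn y=\sgn J_0(\theta)$.

Near $(\theta,y)=(\theta_c,0)$, Eq.~\eqref{eq:gap} reads $c_0y+|y|=J_0(\theta)$ to
first order, and $c_0>1$ by Eq.~\eqref{eq:Bbound}. The implicit function theorem,
applied for each sign of $y$, gives Eq.~\eqref{eq:kink}.

For evaluating $y$, the Jacobi--Anger expansion gives
$H=-i\partial_\theta[J_0+2\sum_{l\ge1}r^lJ_l]$ with $r=i/k$. Equation
\eqref{eq:gap} is therefore equivalent to
\begin{equation}\label{eq:series}
J_1(\theta)=\sum_{l\ge1}\big[J_{l-1}(\theta)-J_{l+1}(\theta)\big]r^l,\qquad
y=\tfrac12(r^{-1}-r),\qquad -1<r<1 .
\end{equation}
This also yields the small-angle expansions in the main text.

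\subsection{Relaxation of the weighted population}

\emph{Factorization of the initial data.} Let $f(z)=F(z)/(y+iz)$. The ratio
$f(z)/f(-z)$ is analytic and nonzero on $|k|\ge1$ and equals $1$ at infinity. It
can thus be written as $e^{2i\alpha(z)}$, with $\alpha$ analytic on $|k|\ge1$ and
$\alpha(\infty)=0$. The function $\alpha$ is odd and satisfies
$\overline{\alpha(\bar z)}=\alpha(z)$. Put $q=fe^{-i\alpha}$. Then $q$ is even,
has no finite zeros, and equals $Dz^{-2}[1+O(z^{-2})]$ at infinity. It is real,
and hence positive, for $z>1$. Since $F(\pm z)=q\,(y\pm iz)e^{\pm i\alpha}$,
\begin{equation}
L(z,0)=\frac qD\,e^{-i\alpha\sigma_y/2}M_\infty e^{i\alpha\sigma_y/2},\qquad
M_\infty(z)=D(y\sigma_z+z\sigma_x).
\end{equation}

\emph{A Riemann--Hilbert problem.} Let $U(z,t)$ solve $i\dot U=MU$ with
$U(z,0)=1$. It is entire in $z$. Define
\begin{equation}
m(z,t)=U\,e^{-i\alpha\sigma_y/2}\,e^{iM_\infty t},
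\qquad\text{so that}\qquad L=\frac qD\,mM_\infty m^{-1}.
\end{equation}
The matrix $m$ is analytic off $[-1,1]$ and bounded near this interval. It obeys
\begin{equation}\label{eq:mdot}
i\dot m=Mm-mM_\infty=(M-DL/q)\,m .
\end{equation}
By Eq.~\eqref{eq:lax}, $M-DL/q=O(1/z)$. Since $m(z,0)=1+O(1/z)$, it follows that
$m=1+m_1(t)/z+O(z^{-2})$ at every time. The terms of order $z^0$ in
Eq.~\eqref{eq:mdot} give
\begin{equation}\label{eq:recon}
\big(n(t)-n_\infty\big)\sigma_z=-D\,[\sigma_x,m_1(t)] .
\end{equation}
On the cut,
\begin{equation}
m^\uparrow=m^\downarrow V,\qquad
V=e^{-iM_\infty t}e^{\beta\sigma_y}e^{iM_\infty t},\qquad
\beta=\frac{\alpha^\uparrow-\alpha^\downarrow}{2i}.
\end{equation}
The function $\beta$ is real and even in $\eta$. It is analytic in $k$ and odd
under $k\to1/k$. It vanishes at $\eta=0$, because
$F^\uparrow(0)=F^\downarrow(0)$. Therefore
\begin{equation}\label{eq:beta}
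\beta(z)=z^2\sqrt{1-z^2}\times(\text{a function analytic near }[-1,1]).
\end{equation}

\emph{Deformation of the contour.} As $y\ne0$, the energy $E=D\sqrt{z^2+y^2}$ and
the projectors $P_\pm=\frac12(1\pm M_\infty/E)$ are analytic near $[-1,1]$. Set
\begin{equation}
V_\pm=1+\tanh\beta\;e^{\mp2iEt}P_\pm\sigma_yP_\mp,\qquad
V_0=(\cosh\beta)^{-\sgn(\eta)M_\infty/E}.
\end{equation}
Because $\sigma_y$ anticommutes with $M_\infty$, multiplying out gives
$V=V_+V_0V_-$ for $\eta>0$ and $V=V_-V_0V_+$ for $\eta<0$. From
$\re E\,\im E=D^2\re z\,\im z$, the exponential in the left factor decays below
the real axis and the one in the right factor decays above it.

Take two rhombi with long diagonals $[-1,0]$ and $[0,1]$, thin enough that $E$ and
$\tanh\beta$ are analytic and bounded inside them. In the upper halves, multiply
$m$ from the right by the inverse of the right factor. In the lower halves,
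multiply it by the left factor. The resulting matrix $\tilde m$ has the jump $V_0$
on the cut. The same jump is produced by
\begin{equation}
m^{(0)}=e^{\gamma(z)M_\infty(z)},\qquad
\gamma(z)=\frac1{2\pi i}\int_{-1}^1
\frac{\sgn(\eta)\ln\cosh\beta(\eta)}{E(\eta)}\,\frac{d\eta}{z-\eta}.
\end{equation}
The density in this integral is Lipschitz, odd, and zero at $\pm1$. Hence $\gamma$
is bounded and is $O(z^{-2})$ at infinity. So $m^{(0)}$ and its inverse are
bounded, and $m^{(0)}=1+\mathrm{const}\cdot\sigma_x/z+O(z^{-2})$.

\emph{Error estimate.} The matrix $\mathcal E=\tilde m\,(m^{(0)})^{-1}$ is bounded
for each $t$ and tends to $1$ at infinity. Its only jump, $1+\mathcal W$, is on the
boundary $\Gamma$ of the rhombi. By Eq.~\eqref{eq:beta}, there are constants
$C,c>0$ such that $|\mathcal W|\le C\rho^{1/2}e^{-ct\rho}$ at distance $\rho$ from
$\pm1$, and $|\mathcal W|\le C\rho^2e^{-ct\rho^2}$ at distance $\rho$ from $0$.
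Elsewhere $\mathcal W$ is exponentially small. Thus
\begin{equation}
\|\mathcal W\|_\infty=O(t^{-1/2}),\qquad\|\mathcal W\|_2=O(t^{-1}),\qquad
\|\mathcal W\|_1=O(t^{-3/2}).
\end{equation}
Cauchy's formula reads
\begin{equation}
\mathcal E(z)=1+\frac1{2\pi i}\int_\Gamma
\frac{\mathcal E_-(z')\mathcal W(z')}{z'-z}\,dz',
\end{equation}
where $\mathcal E_-$ is the boundary value on the right of the oriented contour.
Taking boundary values of a Cauchy integral is a bounded operation on $L^2$ for
any finite union of segments \cite{David}. Hence
$\|\mathcal E_--1\|_2\le C\|\mathcal W\|_2+C\|\mathcal W\|_\infty\|\mathcal E_--1\|_2$,
which gives $\|\mathcal E_--1\|_2=O(t^{-1})$ and
$\|\mathcal E_-\mathcal W\|_1=O(t^{-3/2})$.

It follows that $m_1=\mathrm{const}\cdot\sigma_x+O(t^{-3/2})$, and
Eq.~\eqref{eq:recon} proves Eq.~\eqref{eq:relax}. Also $m\to m^{(0)}$ for fixed
$z$ outside the rhombi. Since $m^{(0)}$ commutes with $M_\infty$,
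\begin{equation}\label{eq:Linf}
L(z,t)\to q(z)M_\infty(z)/D .
\end{equation}

\subsection{The steady-state spectrum}

The difference $M-M_\infty=(n-n_\infty)\sigma_z$ is integrable in time. Therefore
$e^{iM_\infty t}\psi$ converges uniformly in $\eta$ to a spinor $\psi_\infty$, and
$\phi-2Dyt$ converges. Define $\nu=\psi_\infty^\dagger(P_+-P_-)\psi_\infty$, which
is continuous and even. Decomposing $\psi_\infty$ into eigenvectors of $M_\infty$
gives
\begin{equation}\label{eq:basym}
b=\sum_\pm b_\pm e^{-i\omega_\pm t}+o(1),\qquad
i\dot b=\eta\Delta g=\sum_\pm\omega_\pm b_\pm e^{-i\omega_\pm t}+o(1),
\end{equation}
with $\omega_\pm=Dy\pm E$ and $|b_\pm|^2=\frac14(1\pm\nu)(1\mp Dy/E)=W_\pm$. Cross
terms between the branches vanish from averages by the Riemann--Lebesgue lemma.
So the limit \eqref{eq:Idef} exists and has the stated form.

To find $\nu$, apply the same lemma to the definition of $L$ and compare the
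$\sigma_z$ component with Eq.~\eqref{eq:Linf}. This gives
\begin{equation}
q(z)=\Big\langle\frac{\eta\,\nu}{\sqrt{\eta^2+y^2}\,(z-\eta)}\Big\rangle
\end{equation}
outside the rhombi, and by analyticity everywhere off the cut. The Plemelj formula
yields
\begin{equation}\label{eq:nu}
\nu=\re\Big[\,i\sqrt{\eta^2+y^2}\;q^\uparrow/p\,\Big].
\end{equation}
Now $(\eta^2+y^2)(q^\uparrow)^2=F^\uparrow\overline{F^\downarrow}=(A+ip)^2+B^2\ne0$.
The square of the bracket is therefore $(1-iA/p)^2-(B/p)^2$. Near $z=1$, $q$ is
asymptotic to a positive multiple of $(z^2-1)^{-1/2}$, so the bracket tends to
$+1$. This proves Eq.~\eqref{eq:W}.

Equation~\eqref{eq:nu} shows that $\nu\cos\varphi$ is real analytic in $\varphi$.
As $\nu$ is bounded, it is real analytic too. The frequencies
$\omega_\pm(\cos\varphi)$ are stationary only at nodes and antinodes, and these
extrema are nondegenerate. An atom at a node stays in $|g\rangle$, so
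$\nu(0)=\sgn y$ and $W_\pm(0)=0$. At an antinode $\nu=1$, so $W_-(1)=0$ and
$W_+(1)>0$. Since $W_\pm\ge0$, each of these zeros is at least double in $\varphi$.

Consequently $I$ vanishes continuously at three of its four band edges. At the
fourth, $\omega_+(1)=\SG$, it diverges as an inverse square root. There
$\omega_+=\SG-D\varphi^2/(2\sqrt{1+y^2})+O(\varphi^4)$. Stationary phase applied to
$\dot R_\infty=\sum_\pm\av{W_\pm\sin\omega_\pm t}$ gives Eq.~\eqref{eq:ring}, with
the other edges contributing $O(t^{-3/2})$. This completes the proof of Result~1.

As in Fermi gases \cite{Punk}, the moments $I_l=\int\omega^lI\,d\omega$ obey sum
rules. From Eq.~\eqref{eq:basym},
\begin{equation}\label{eq:moments}
I_0=\av{|b|^2}=\frac{1-J_0(\theta)}2,\qquad
I_1=\av{b^*i\dot b}=\frac{D^2}2,\qquad
I_2=\lim_{t\to\infty}\av{|\dot b|^2}=\frac{D^2n_\infty}2 .
\end{equation}
Since $I$ is not concentrated at one frequency, $I_1^2<I_0I_2$. Hence
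$\sqrt{I_2/I_0}<I_2/I_1=n_\infty$.

\subsection{Strong Zeeman coupling}

To finish Result~2 we must show that the double limit equals $I_2/I_0$. We use
first-order averaging \cite{SVM}: if a smooth vector field is periodic in
$\delta t$, replacing it by its mean changes the solution by $O(1/\delta)$ on
bounded time intervals. The proof, an integration by parts followed by Gronwall's
inequality, holds in the supremum norm in $\eta$.

\emph{Expansion in $1/\delta$.} Write $\Delta[f]=2\av{\eta g^*f}$ and
$Kf=\eta g\,\Delta[f]$. The operator $K$ is self-adjoint for the inner product
$\av{f_1^*f_2}$, and $K^2=nK$. With $\mathsf c=\cos(\delta t/2)$ and
$\mathsf s=\sin(\delta t/2)$, substitute $b=\mathsf ca+\mathsf sw$ and
$d=-i\mathsf sa+i\mathsf cw$. Then
\begin{equation}
i\dot a=\mathsf cKb,\qquad i\dot w=\mathsf sKb,\qquad i\dot g=\eta\Delta[b]^*b .
\end{equation}
Averaging shows that $w=O(1/\delta)$, and that $(g,a)$ is within $O(1/\delta)$ of
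the $\delta=0$ solution $(g_0,b_0)$ at time $\tau=t/2$. Let a prime denote
$d/d\tau$, and put $v=Ka$ and $v_0=K_0b_0$. Then
$\dot v=\mathsf c^2v_0'+O(1/\delta)$. The variable
$\xi=\delta\,w-\frac i2\cos(\delta t)\,v$ obeys exactly
\begin{equation}
i\dot\xi=\mathsf s^2K\big[\xi+\tfrac i2\cos(\delta t)\,v\big]
+\tfrac12\cos(\delta t)\,\dot v .
\end{equation}
The means of $\mathsf s^2$, $\mathsf s^2\cos\delta t$ and
$\mathsf c^2\cos\delta t$ are $\frac12$, $-\frac14$ and $\frac14$. A second
averaging therefore gives $\xi=\zeta-\frac i4v_0+O(1/\delta)$, where
\begin{equation}\label{eq:zeta}
i\zeta'=K_0\zeta-\tfrac i2\,n_0K_0b_0,\qquad\zeta(0)=-\tfrac i4v_0(0).
\end{equation}
Here $K_0$, $n_0$ and $\Delta_0[\cdot]$ are built from $g_0$. Define
$\varrho(\tau)=\re(\Delta_0[\zeta]/\Delta_0[b_0])$. Since
$\Delta_0[v_0]/\Delta_0[b_0]=n_0$ is real, we have $\varrho(0)=0$ and
$\delta\re(\Delta[w]/\Delta[a])=\varrho+O(1/\delta)$.

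\emph{Position of the minima.} We have $\Delta=\mathsf c\Delta[a]+\mathsf s\Delta[w]$,
with $|\Delta[a]|=D+O(1/\delta)$ and $\Delta[w]=O(1/\delta)$. A minimum must
therefore have $\mathsf c=O(1/\delta)$. Write
$t=(2l+1)\pi/\delta+2x/\delta^2$ with $x$ bounded. In this window,
\begin{equation}
\delta^2|\Delta|^2=D^2(x-\varrho)^2+(\text{a term independent of }x)+O(1/\delta).
\end{equation}
So $t_l=(2l+1)\pi/\delta+2[\varrho(t_l/2)+o(1)]/\delta^2$, and
\begin{equation}\label{eq:finiteT}
\lim_{\delta\to\infty}\big(\osc^2-\delta^2\big)=-\frac4T\,\varrho(T/2).
\end{equation}

\emph{Long records.} Only the $\delta=0$ solution appears from here on, so we drop
its subscript. Let $\mathcal B(\tau)=\int_0^\tau b$. We claim that
\begin{equation}\label{eq:claim}
\Delta[\mathcal B]/\Delta[b]\to iI_0/I_1 .
\end{equation}

First, $|b|\le C|\eta|$ for all times. To see this, let $e(\eta)$ be the unit
eigenvector of $M_\infty$ with $e=(0,1)^T+O(\eta)$. Then $\sigma_ze=-e+O(\eta)$, so
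$|e^\dagger\psi|$ changes at a rate of at most $C|\eta||n-n_\infty|$. It starts at
$O(\eta)$, and $n-n_\infty$ is integrable, so it stays $O(\eta)$. The same then
holds for $|b|$.

Next, $G=ge^{-i\phi}$ obeys $iG'=(2n-1)G+\eta Db$ and $ib'=\eta DG$. Hence
\begin{equation}
\eta D\,\mathcal B=\Big[iG-\frac{2iy}{\eta}\,b\Big]_0^\tau
-2\int_0^\tau(n-n_\infty)\,G .
\end{equation}
Thus $\eta\mathcal B$ is uniformly bounded. For each $\eta\ne0$,
Eq.~\eqref{eq:basym} and $\omega_+\omega_-=-\eta^2D^2$ give
\begin{equation}
\mathcal B=\mathcal B_\infty(\eta)
+\sum_\pm\frac{ib_\pm}{\omega_\pm}e^{-i\omega_\pm\tau}+o(1).
\end{equation}
Now $\Delta[b]^*\Delta[\mathcal B]=2\av{(ib')^*\mathcal B}$, and the integrand is
bounded because $|b'|\le D|\eta|$. Its nonoscillating part is $i(W_++W_-)$.
Dominated convergence and the Riemann--Lebesgue lemma give the limit $2iI_0$.
Dividing by $D^2=2I_1$ proves Eq.~\eqref{eq:claim}.

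Finally, set $\lambda=I_2/(2I_0)$ and
$\tilde\zeta=\zeta+\lambda(\tau b-\mathcal B)$. From $ib'=Kb$ and
Eq.~\eqref{eq:zeta},
\begin{equation}
i\tilde\zeta'-K\tilde\zeta
=\Big(\lambda\frac{\Delta[\mathcal B]}{\Delta[b]}-\frac i2n\Big)Kb .
\end{equation}
The right side tends to zero, by Eq.~\eqref{eq:claim} and $n\to I_2/I_1$. The
evolution generated by $K$ is unitary, so $\av{|\tilde\zeta|^2}^{1/2}=o(\tau)$.
Therefore $\varrho=-\lambda\tau+o(\tau)$, and Eq.~\eqref{eq:finiteT} tends to
$I_2/I_0$. With Eq.~\eqref{eq:moments}, this proves Result~2.

\subsection{Damping threshold at small drive angles}

\emph{Envelope equation.} Put $\epsilon=\theta/2$, so that
$\delta=\kappa\epsilon^2$ and $s=\epsilon^2t$. The ratios $x_b=b/g$ and $x_d=d/g$
obey
\begin{equation}
i\dot x_b=\eta\Delta+\tfrac\delta2x_d-\eta\Delta^*x_b^2,\qquad
i\dot x_d=\tfrac\delta2x_b-\eta\Delta^*x_bx_d,\qquad
\Delta=\Big\langle\frac{2\eta x_b}{1+|x_b|^2+|x_d|^2}\Big\rangle .
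\end{equation}
Let $\Pi f=f-2\eta\av{\eta f}$ be the projection orthogonal to $\eta$. Since
$\av{\eta^4}=3/8$, we have $\Pi\eta^3=\eta^3-\frac34\eta$. Write
\begin{equation}
x_b=\epsilon\eta Z(t)+\epsilon^3X,\qquad x_d=\epsilon^3Y,\qquad \Pi X=X .
\end{equation}
Initially $x_b=\tan\epsilon\eta$, so $Z=1+\epsilon^2/4+O(\epsilon^4)$,
$X=\frac13\Pi\eta^3+O(\epsilon^2)$ and $Y=0$.

Suppose for now that $X$, $Y$ and $Z$ remain below a fixed bound. Then
$\Delta=\epsilon Z(1-\frac34\epsilon^2|Z|^2)+O(\epsilon^5)$, and
Eq.~\eqref{eq:energy} becomes
\begin{equation}\label{eq:sig}
|\Delta|^2=D^2-2\kappa\epsilon^6\re\big(Z^*\av{\eta Y}\big)+O(\epsilon^8).
\end{equation}
Together these imply $|Z|^2=1+\epsilon^2/2+O(\epsilon^4)$. With errors
$O(\epsilon^4)$, the equations of motion are then
\begin{align}
i\dot Z&=(1-\tfrac32\epsilon^2)Z,\nonumber\\
i\dot X&=-(1-\tfrac14\epsilon^2)Z\,\Pi\eta^3
+\epsilon^2\Pi\big(\tfrac\kappa2Y-2\eta^2X\big),\\
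i\dot Y&=\tfrac\kappa2\eta Z+\epsilon^2\big(\tfrac\kappa2X-\eta^2Y\big).\nonumber
\end{align}
On pairs of odd functions with $\Pi X=X$, define the bounded self-adjoint operator
\begin{equation}
\mathcal H=\begin{pmatrix}\Pi&0\\0&1\end{pmatrix}\mathcal H_0,\qquad
\mathcal H_0=\begin{pmatrix}2\eta^2&-\kappa/2\\-\kappa/2&\eta^2\end{pmatrix}.
\end{equation}
It is also bounded in the supremum norm. The vector
$\Psi=(X+Z\,\Pi\eta^3,\;Y-\frac\kappa2\eta Z)$ satisfies
$i\dot\Psi=-\epsilon^2\mathcal H\Psi+\epsilon^2Zf_0+O(\epsilon^4)$, where $f_0$ is
a fixed pair of polynomials. Subtracting $\epsilon^2Zf_0$ from $\Psi$ removes the
forcing term. For bounded $s$, Duhamel's formula then gives
\begin{equation}
Z=e^{-i(1-3\epsilon^2/2)t}+O(\epsilon^2),\qquad
\Psi=e^{is\mathcal H}\Psi_0+O(\epsilon^2),\qquad
\Psi_0=\big(\tfrac43\Pi\eta^3,\,-\tfrac\kappa2\eta\big).
\end{equation}
The leading terms do not depend on the assumed bound. If that bound is chosen
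large enough, it is never reached for small $\epsilon$, which justifies the
assumption. Substitution into Eq.~\eqref{eq:sig} proves Eq.~\eqref{eq:env}, with
\begin{equation}\label{eq:A}
\mathcal A(s)=-\frac4\kappa\,\big\langle\eta\,(e^{is\mathcal H}\Psi_0)_2\big\rangle .
\end{equation}

\emph{Continuous spectrum.} The operator $\mathcal H$ is the compression of
$\mathcal H_0$ to the orthogonal complement of $e_0=(\eta,0)$. Its resolvent is
$\mathcal G-\mathcal Ge_0\,(e_0,\mathcal G\,\cdot\,)/\Sigma$, where
$\mathcal G=(\mathcal H_0-\omega)^{-1}$ and
\begin{equation}
\Sigma(\omega)=(e_0,\mathcal Ge_0)
=\Big\langle\frac{\eta^2(\eta^2-\omega)}{Q}\Big\rangle,\qquad
Q=(2\eta^2-\omega)(\eta^2-\omega)-\frac{\kappa^2}4
\equiv2(\eta^2-u_1)(\eta^2-u_2).
\end{equation}
Averages of this kind reduce by partial fractions to
\begin{equation}
\ell(u)=\Big\langle\frac{\eta^2}{\eta^2-u}\Big\rangle=1-\sqrt{\frac u{u-1}} .
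\end{equation}
Resolvent matrix elements between polynomials are thus algebraic in $\omega$, and
they have finite boundary values at all but finitely many real points. The spectral
measure in Eq.~\eqref{eq:A} therefore has no singular continuous part. By the
Riemann--Lebesgue lemma, only eigenvalues of $\mathcal H$ contribute as
$s\to\infty$.

\emph{Eigenvalues.} An eigenvector $\Phi$ has $(\mathcal H_0-\omega)\Phi$
proportional to $e_0$. The factor is nonzero because $Q\neq0$ almost everywhere.
We may therefore take
\begin{equation}
\Phi=\mathcal Ge_0=\frac{\eta}{Q}\Big(\eta^2-\omega,\;\frac\kappa2\Big).
\end{equation}
This is square integrable exactly when $u_1,u_2\notin[0,1]$, and it is orthogonal
to $e_0$ exactly when $\Sigma(\omega)=0$. For real $\omega$, $Q$ is negative at
$\eta^2=\omega$, so $u_1<\omega<u_2$. Moreover,
\begin{equation}
\Sigma=\frac{(\omega-u_1)\,\ell(u_1)+(u_2-\omega)\,\ell(u_2)}{2(u_2-u_1)} .
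\end{equation}
The function $\ell$ is positive for $u<0$ and negative for $u>1$. A zero of
$\Sigma$ thus requires $u_1<0$ and $u_2>1$. Equivalently, $Q<0$ for all
$\eta\in[-1,1]$, which means
\begin{equation}
\tfrac32-\tfrac12\sqrt{1+\kappa^2}<\omega<\tfrac\kappa2 .
\end{equation}
This band gap is nonempty only for $\kappa>4/3$. Inside it,
$d\Sigma/d\omega=\|\mathcal Ge_0\|^2>0$. At the lower end $u_2\to1$, so
$\Sigma\to-\infty$. At the upper end $u_1\to0$ and $u_2\to3\kappa/4$, so
\begin{equation}
\Sigma\to\frac12-\frac16\sqrt{\frac{3\kappa}{3\kappa-4}} .
\end{equation}
This limit is positive exactly when $\kappa>3/2$. Hence $\mathcal H$ has no
eigenvalue for $\kappa\le3/2$ and one simple eigenvalue for $\kappa>3/2$.

It remains to check that the pulse excites this mode and that the cavity detects
it. Since $Q<0$, we have $\av{\eta\Phi_2}<0$. Multiplying the first component of
$(\mathcal H_0-\omega)\Phi=e_0$ by $\eta$ and averaging gives
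$2\av{\eta^3\Phi_1}-\frac\kappa2\av{\eta\Phi_2}=\frac12$. Therefore
$(\Phi,\Psi_0)=\frac13-\frac\kappa6\av{\eta\Phi_2}>0$, and
\begin{equation}
\lim_{s\to\infty}|\mathcal A(s)|
=-\frac4\kappa\,\frac{\av{\eta\Phi_2}\,(\Phi,\Psi_0)}{\|\Phi\|^2}>0
\qquad(\kappa>3/2).
\end{equation}
The value $\kappa=3/2$ corresponds to $\delta=3\theta^2/8$, which proves Result~3.

\end{document}
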